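\documentclass[a4paper, 10pt, reqno]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Crossover}{Crossover theorem}
\newtheorem*{GapETH}{Gap Exponential Time Hypothesis}

\DeclareMathOperator{\smt}{smt}
\DeclareMathOperator{\dist}{dist}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\begin{document}
\title{NP-hardness of Steiner Minimal Trees in every Minkowski space of
dimension at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that computing the length of a Steiner Minimal Tree is NP-hard in
every finite dimensional normed space of dimension $d\geq 2$, with no
assumption on the norm. Hardness was known for the euclidean and rectilinear
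planes (Garey, Graham and Johnson, 1977; Garey and Johnson, 1977) and for
planes whose unit ball is a regular polygon. The result is new already for
$\ell_p^2$ with $p\neq 1,2,\infty$. Under the Gap Exponential Time Hypothesis
we also show that in no such space can the length be approximated within a
factor $1+\epsilon$ in time $2^{o(1/\epsilon^{d-1})}n^{O(1)}$. The proofs use
the balancing and collapsing conditions, which Lawlor, Morgan and Swanepoel
applied to vertex degrees, to build in an arbitrary norm a junction that saves
length only if all four of its arms are joined at once.
\end{abstract}

\section{Introduction}
A \emph{Minkowski space} $X$ is $\R^d$ together with a norm. The length
$\ell(T)$ of a tree $T$ with vertices in $X$ is the sum of $\norm{x-y}$ over
its edges $xy$. A \emph{Steiner Minimal Tree (SMT)} of a finite set
$S\subset X$ is a shortest tree whose vertex set contains $S$, and we write
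$\smt(S)$ for its length. The points of $S$ are \emph{terminals}, and the other
vertices are \emph{Steiner points}. \emph{Steiner's problem in $X$} asks for
$\smt(S)$, given a set $S\subset\Z^d$. The space is fixed, and is not part of
the input.

For $d=1$ the problem is trivial. In 1977 it was shown to be NP-hard in the
euclidean plane \cite{GGJ} and in the rectilinear plane \cite{GJ}. The planes
whose unit ball is a regular octagon \cite{MS}, or any regular polygon
\cite{BZ}, followed much later. Each of these proofs rests on a detailed
description of the SMT's of the norm in question. A space inherits hardness
from a plane onto which it has a projection of norm $1$, but an arbitrary
subspace is of no help, as Steiner points may leave it. To our knowledge the
question has remained open for other norms, even for the planes $\ell_p^2$ with
$p\neq 1,2,\infty$; see \cite{FGK} for an account of the $\ell_p$ norms.

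We settle this question in Section~\ref{hardness}: Steiner's problem is NP-hard
in every Minkowski space of dimension $d\geq 2$, even with polynomially bounded
coordinates (Theorem~\ref{np}). The norm need not be smooth, strictly convex or
polyhedral.

The same reduction limits the speed of approximation schemes. Such schemes go
back to Arora \cite{Arora}, and in $\ell_1^d$ and $\ell_2^d$ a
$(1+\epsilon)$-approximation for $n$ terminals can be found in time
$2^{O(1/\epsilon^{d-1})}n^{O(1)}$ \cite{KNW}. Under the Gap Exponential Time
Hypothesis this is optimal for $\ell_1^d$ \cite{KNW}. The corresponding
question for $\ell_2^d$ is taken up by Bartlmae \cite{Bartlmae}, who also
proves that the euclidean problem is APX-hard in dimension $O(\log n)$.
Theorem~\ref{gap} shows that no norm admits an exponent $o(1/\epsilon^{d-1})$.
We claim nothing new for $\ell_1^d$ and $\ell_2^d$.

In place of a description of SMT's we use the dual space. Lawlor and Morgan
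\cite{LM} and Swanepoel \cite{Swanepoel} certify that a star is an SMT by means
of functionals whose subset sums all have norm at most $1$, and deduce bounds
on degrees. Section~\ref{lower} recalls their argument in a form that allows
nonlinear functions. In \cite{Swanepoel}, a Steiner point of degree $3$ is
obtained from three unit functionals with sum $0$. In Section~\ref{junction} we
choose such a triple so that the Steiner point gives a strict saving, and join
it by a long edge to its reflection in the origin. The two savings together pay
for the long edge, while one alone does not (Theorem~\ref{four}). This is the
step that works in every norm. In Section~\ref{encoding} we connect copies of
this junction according to a graph, and in Section~\ref{length} we show that
the length of the SMT determines the independence number of the graph.

Several other ingredients are borrowed. Rows of closely spaced terminals serve
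as wires already in \cite{GGJ}. Components with at most three terminals can be
handled efficiently \cite{PS}, which is why we aim for four. The nonlinear form
of the collapsing condition is closely related to the bidirected cut relaxation
and its geometric dual \cite{CDV}. Our routing lemma is a variant of the cube
wiring theorem of \cite{BBKMZ}, proved with the random intermediate points of
\cite{VB}, and the passage from such a layout to Theorem~\ref{gap} follows
\cite{KNW}.

Throughout, $X$ is a Minkowski space of dimension $d\geq 2$, and all constants,
including those implied by $O(\cdot)$, depend only on $X$ unless stated
otherwise.

\section{Lower bounds from the collapsing condition}\label{lower}
The dual space $X^\ast$ has norm
$\norm{f}^\ast=\max_{\norm{x}=1}f(x)$. A \emph{norming functional} of $x\neq 0$
is a unit vector $f\in X^\ast$ with $f(x)=\norm{x}$. Every $x\neq 0$ has one,
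and every unit vector of $X^\ast$ is a norming functional of some unit vector
of $X$. Functionals $f_1,\dots,f_m$ satisfy the \emph{balancing condition} if
$\sum_i f_i=0$, and the \emph{collapsing condition} if
$$\Bignorm{\sum_{i\in J}f_i}^\ast\leq 1\quad\text{for all }
J\subseteq\{1,\dots,m\}.$$
The next lemma is the sufficiency argument of \cite{LM, Swanepoel}, with
linearity removed.

\begin{lemma}\label{calibration}
Let $a_0,\dots,a_m$ be vertices of a tree $T$ in $X$, and let
$\phi_1,\dots,\phi_m:X\to\R$ be such that $\sum_{i\in J}\phi_i$ is
$\lambda$-Lipschitz for every $J$. Let $\ell'$ be the total length of the edges
of $T$ on which some $\phi_i$ is not identically zero. Then
$$\sum_{i=1}^m\bigl(\phi_i(a_i)-\phi_i(a_0)\bigr)\leq\lambda\ell'.$$
In particular, if $f_1,\dots,f_m\in X^\ast$ satisfy the balancing and
collapsing conditions, then
$\sum_i f_i(a_i)\leq\smt(\{a_1,\dots,a_m\})$.
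\end{lemma}

\proof
Direct the edges away from $a_0$. For an edge $e=(x,y)$, let $J_e$ be the set
of $i$ for which $e$ lies on the path from $a_0$ to $a_i$. The left side equals
$$\sum_{e=(x,y)}\ \sum_{i\in J_e}\bigl(\phi_i(y)-\phi_i(x)\bigr).$$
The inner sum is at most $\lambda\norm{y-x}$, and it is $0$ if all $\phi_i$
vanish on $e$. For the last statement take $\phi_i=f_i$ and $a_0=a_1$.
\qed

\section{A junction in every Minkowski space}\label{junction}
We first find a triple as in the proof of \cite[Theorem 3]{Swanepoel} that
satisfies one additional, strict, inequality.

\begin{lemma}\label{triple}
There are $f_1,f_2\in X^\ast$ with
$$\norm{f_1}^\ast=\norm{f_2}^\ast=\norm{f_1+f_2}^\ast=1\quad\text{and}\quad
0<\norm{f_1-f_2}^\ast<2.$$
\end{lemma}

\proof
Let $K$ be the unit disc of a $2$-dimensional subspace of $X^\ast$, and let $e$
be an exposed point of $K$. Thus there is a linear form $z$ with $z(e)=1$ and
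$z<1$ on $K\setminus\{e\}$. The length of the chord $K\cap\{z=\tau\}$ varies
continuously from $2$ to $0$ as $\tau$ goes from $0$ to $1$. Choose
$\tau\in(0,1)$ for which it is $1$, and call the ends of this chord $f_1$ and
$-f_2$. Then $f_1$, $f_2$ and $f_1+f_2$ are unit vectors. The chord passes
through the interior point $\tau e$ of $K$, so its midpoint $(f_1-f_2)/2$ is
also an interior point. The midpoint is not $0$, since $\tau>0$.
\qed

For $a,b\in X$ with $b\neq 0$, the \emph{arm} $R(a,b)$ is the union of the
segment $[a,b]$ and the ray $\{\tau b:\tau\geq 1\}$.

\begin{theorem}\label{four}
There are rational vectors $a_1,a_2,b_1,b_2$, with $b_1,b_2$ linearly
independent, and numbers $0<w<W$ with the following properties. Put
$a_{i+2}=-a_i$, $b_{i+2}=-b_i$ for $i=1,2$, put $R_i=R(a_i,b_i)$, and for
$A\subseteq\{1,2,3,4\}$ with $\abs{A}\geq 2$ let
$$c(A):=\min\bigl\{\smt(\{x_i:i\in A\}):x_i\in R_i\bigr\}.$$
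Then each $R_i$ is a simple polygonal path, the numbers $w/\norm{b_1-b_2}$ and
$W/\norm{b_2-b_3}$ are rational, and
\begin{align}
&c(A)\geq w &&\text{for } A=\{1,2\} \text{ and } A=\{3,4\},\label{near}\\
&c(A)\geq W &&\text{for the other four pairs } A,\label{far}\\
&c(A)\geq w+W &&\text{for } \abs{A}=3,\label{three}\\
&c(A)=2w+W-g &&\text{for } \abs{A}=4, \text{ where } g>0.\label{gain}
\end{align}
\end{theorem}

The minimum is attained, because outside a bounded set the arms are rays in
four different directions.

\proof
Take $f_1,f_2$ from Lemma~\ref{triple}, and put
$$f:=f_1+f_2,\qquad\theta:=\norm{f_1-f_2}^\ast,\qquad h:=(f_1-f_2)/\theta.$$
Choose unit vectors $u,u_1,u_2$ with $f(u)=f_1(u_1)=f_2(u_2)=1$. Since
$$2-f(u_1)=(f_1-f_2)(u_1)\leq\theta<2,$$
we have $0<f(u_1)\leq 1$, and likewise $0<f(u_2)\leq 1$. Let $t_i:=1/f(u_i)$,
$v_i:=t_iu_i$ and $t:=t_1+t_2\geq 2$. Then
$$f(v_i)=1,\qquad f_i(v_i)=\norm{v_i}=t_i,$$
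$$h(v_1)=(2t_1-1)/\theta>0,\qquad h(v_2)=-(2t_2-1)/\theta<0.$$

Ignoring rationality for the moment, let $a_i:=tu+v_i$ and $b_i:=sv_i$ for
$i=1,2$. For large $s$, each of $f,f_1,h$ is positive at $b_1$ and larger there
than at $a_1$. Hence each of them increases strictly along $R_1$, and has its
minimum at $a_1$. The same holds for $f,f_2,-h$ on $R_2$, and for the negatives
of these functionals on $R_3$ and $R_4$. In particular the arms are simple
paths. The signs of $f$ and $h$ show that $b_1,b_2$ are independent.

The families $(h,-h)$, $(f,-f)$ and $(f_1,f_2,-f)$ satisfy the balancing and
collapsing conditions. For $i\in\{1,2\}$ and $j\in\{3,4\}$,
Lemma~\ref{calibration} therefore gives
\begin{align*}
c(\{1,2\})&\geq h(a_1)-h(a_2)=2(t-1)/\theta,\\
c(\{i,j\})&\geq f(a_i)-f(a_j)=2t+2,\\
c(\{1,2,j\})&\geq f_1(a_1)+f_2(a_2)-f(a_j)=3t+1.
\end{align*}
The remaining pair and triples follow by central symmetry. On the other hand,
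joining $a_1,a_2$ to $tu$, joining $a_3,a_4$ to $-tu$, and joining $tu$ to
$-tu$ shows that
$$c(\{1,2,3,4\})\leq 4t.$$

Now put $w:=t-1+2\gamma$ and $W:=2t+2-3\gamma$. Because $\theta<2$, we have
for small $\gamma>0$ that $0<w<W$ and
$$w<2(t-1)/\theta,\qquad W<2t+2,\qquad w+W<3t+1,\qquad 2w+W>4t.$$
These inequalities, and the conditions imposed on $b_1,b_2$, are strict. The
argument thus remains valid, with the same functionals, when $a_1,a_2,b_1,b_2$
are replaced by nearby rational vectors and $w,W$ by nearby rational multiples
of $\norm{b_1-b_2}$ and $\norm{b_2-b_3}$.
\qed

We fix these data from now on.

\section{Encoding a graph}\label{encoding}
Let $\alpha(G)$ be the independence number of a graph $G$. To \emph{split} a
vertex $v$ is to replace it by a path $v'xv''$, attaching each edge at $v$ to
one of $v',v''$. This increases $\alpha$ by exactly $1$: an independent set
containing $v$ corresponds to one containing both $v'$ and $v''$, and in all
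other cases the path contributes at most one vertex, which may be taken to be
$x$. Subdividing an edge twice is a special case. Repeated splitting reduces
all degrees to at most $3$, and can be done in a plane drawing without creating
crossings.

In the plane we also need the following result of Garey, Johnson and Stockmeyer
\cite[proof of Theorem 2.7]{GJS}.

\begin{Crossover}
There is a connected plane graph $Q$, with vertices $q_1,q_2,q_3,q_4$ in this
cyclic order on its outer face, with the following property. If two disjoint
edges $x_1x_3$ and $x_2x_4$ of a graph are replaced by a copy of $Q$ and the
four edges $x_iq_i$, then the minimum size of a vertex cover increases by
exactly $13$.
\qed
\end{Crossover}

Such a replacement therefore changes $\alpha$ by a fixed integer.

The \emph{cells} of $\R^d$ are the unit cubes centred at integer points. By a
\emph{figure} we mean a finite set of segments with rational ends, any two of
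which meet at most in a common end, possibly with some labels. A figure is
\emph{tiled} if its part in each cell is a translate of a member of a finite
list that depends only on $X$. The list can be built into an algorithm, so a
modification carried out once and for all in each member of the list takes
constant time per cell.

\begin{lemma}\label{drawing}
Let $G$ be a connected graph with $N$ vertices and degrees at most $3$. In
polynomial time we can construct a connected graph $H$, the integer
$\alpha(H)-\alpha(G)$, and a tiled drawing of $H$ without crossings that
occupies $O(N^{d/(d-1)})$ cells and passes between cells only at centres of
facets. Moreover, the edges of $H$ are labelled \emph{short} or \emph{long} so
that, calling the ends of long edges \emph{heavy},
\begin{enumerate}
\item[(a)] each vertex lies on at most one long edge and at most two short
edges;
\item[(b)] no short edge joins two heavy vertices, and no vertex that is not
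heavy has two heavy neighbours.
\end{enumerate}
\end{lemma}

\proof
Let $s$ be the least multiple of $3$ with $s^{d-1}\geq 3N$. Divide
$\{1,\dots,s\}^{d-1}\times\{0\}$ into triples that are consecutive in the first
coordinate, and give each vertex of $G$ its own triple. Draw the vertex one
unit below the middle of its triple, and lead its edges along lattice paths to
different points of the triple.

It remains to join, for each edge in turn, two points $p,q$ of height $0$.
Choose $r\in\{1,\dots,s\}^{d-1}\times\{1,\dots,2ds\}$. Walk from $p$ vertically
to height $r_d$, and then change coordinates $1,\dots,d-1$, one after the
other, to those of $r$. Do the same from $q$. The $i$'th horizontal move from
$p$ takes place on the line
$$\{(r_1,\dots,r_{i-1},\tau,p_{i+1},\dots,p_{d-1},r_d):\tau\in\R\},$$
which we reserve for this edge. If $r$ is chosen uniformly at random, this line
is uniformly distributed over $2ds^i$ possibilities. At most $s^i$ of them are
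already reserved, since this can only have been done by a walk whose starting
point agrees with $p$ in coordinates $i+1,\dots,d-1$. The probability that one
of the $2(d-1)$ lines is already reserved is thus at most $(d-1)/d$, and
exhaustive search finds an $r$ for which none is. Draw the edge along a simple
path in the union of the two walks. The paths have length $O(s)$, so they
occupy $O(Ns)=O(N^{d/(d-1)})$ cells, and no two share a unit segment.

If $d\geq 3$, redraw the paths inside each cell so that they no longer cross.
If $d=2$, a path that turns at a point of positive height has both lines
through that point to itself, so the paths meet only in proper crossings and at
vertices of $G$. In the cell of a crossing, subdivide each of the two edges
once on either side of the crossing, insert $Q$, and split vertices until all
degrees are at most $3$.

Finally, subdivide every edge twice near each of its ends, within the cell of
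that end. Vertices of degree $3$ are now at distance at least $5$ from each
other. At each of them declare one incident edge long, and let all other edges
be short. Then (a) and (b) hold. Every operation changed $\alpha$ by a known
integer and took place within a cell.
\qed

We turn the drawing of $H$ into a new figure $\Gamma_0$. Replace each vertex by
a small homothetic copy of the parallelogram $b_1b_2b_3b_4$, with
\emph{corners} $1,2,3,4$. Draw its two diagonals, its \emph{short sides} $12$
and $34$, and its \emph{long side} $23$. (The words short and long are only
labels.) The centre and the midpoints of these three sides are called
\emph{nodes}, and we subdivide the segments there.

By (a) we can assign to the edges at a vertex different sides, each of the same
kind as the edge. Replace each edge $uv$ by two disjoint polygonal arcs that
join the corners of its side at $u$ to the corners of its side at $v$, in
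either order. The arcs are to meet each other and the parallelograms only at
their end corners. For $d\geq 3$ there is no obstruction to this. For $d=2$ we
let the arcs run on the two sides of the old edge. The only requirement is then
that at a vertex of degree $3$ the edges and their sides have the same cyclic
order, which we arrange by interchanging $12$ and $34$ in the assignment if
necessary. Letting the arcs cross each facet at two fixed points near its
centre, we obtain a tiled figure $\Gamma_0$.

The components that remain when the nodes are removed from $\Gamma_0$ are the
\emph{wires}. Combinatorially, a wire is a class of corners under the
identifications made by the arcs. We regard the short and long sides as the
edges of a multigraph $F$ on the wires. The components of the subgraph formed
by the short sides are the \emph{clusters}.

\begin{lemma}\label{forest}
The multigraph $F$ is connected. The corners of a vertex of $H$ lie on four
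different wires, and adjacent vertices have two wires in common. If $I$ is
independent in $H$, then the short sides of the vertices of $I$ form a forest
on the wires, and their long sides form a forest on the clusters.
\end{lemma}

\proof
The first statement holds since $H$ is connected. For the others, begin by
making only the identifications that come from short edges. Each short side is
identified with at most one other. We obtain disjoint \emph{links}, each a pair
of classes of corners, owned by one vertex or by two adjacent vertices. By (b),
no link is owned by two heavy vertices.

A long edge $uv$ now glues one link of $u$ to one link of $v$ at a single end,
and the other link of $u$ to the other link of $v$ at a single end. So there
are two kinds of clusters: single links, which have no heavy owner, and paths
of two links, of which each long edge produces two. The two short sides of a
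vertex lie in different clusters. We have just seen this for heavy vertices,
and any other vertex has, by (b), at most one link in a cluster of the second
kind. The second statement follows.

At most one owner of a link belongs to $I$, so the short sides of $I$ form a
forest. For the same reason, a cluster of the first kind meets at most one long
side of $I$. A cycle of long sides would thus pass only through clusters of the
second kind. By (b), a long side joining two such clusters belongs to a heavy
vertex, and then it joins the two clusters produced by the long edge at that
vertex. Only one end of that edge is in $I$, so there is no cycle.
\qed

For a non-empty set $A$ of wires that meets exactly $\kappa(A)$ clusters, put
$$\mu(A):=w(\abs{A}-1)+(W-w)(\kappa(A)-1),$$
and let $\mu_0$ be the value of $\mu$ on the set of all wires. If short sides
have weight $w$ and long sides weight $W$, then $\mu_0$ is the weight of a
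minimal spanning tree of $F$.

\section{The length of the Steiner Minimal Tree}\label{length}
Enlarge $\Gamma_0$ by a large integer factor $\Lambda$. From each short side
delete an open segment of length $w$ centred at its node, and from each long
side one of length $W$. We call these the \emph{gaps}, and the two pieces next
to a gap its \emph{arms}. At the centre $z$ of each parallelogram, replace the
four segments $[z,z+b_i]$ by $[z+a_i,z+b_i]$. Call the result $\Gamma$. Near
$z$ it consists of the arms $z+R_1,\dots,z+R_4$, which are disjoint by
\eqref{near} and \eqref{far}. For large $\Lambda$, therefore, $\Gamma$ is a
figure whose components correspond to the wires, and we use the same name for
them. Write $m=O(N^{d/(d-1)})$ for its number of segments and $\ell(\Gamma)$
for their total length.

\begin{lemma}\label{separation}
There is a constant $\Lambda$ such that every set $Z$ of diameter at most $12W$
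that meets two wires meets $\Gamma$ only in the arms at a single node. In
particular, no set of diameter at most $12W$ meets more than four wires.
\end{lemma}

\proof
Since $\Gamma_0$ is tiled, there is a constant $\delta>0$ such that disjoint
segments of $\Gamma_0$ are at distance at least $\delta$, and each node is at
distance at least $\delta$ from the segments not containing it. Each point of
$\Gamma$ is within a distance independent of $\Lambda$ of the enlarged segment
from which it arose. For large $\Lambda$, two points of $Z$ on different wires
thus arise from segments with a common end, and this end must be a node.

The arms at a node, extended indefinitely, are eventually rays in different
directions. So there is a $\rho$, independent of $\Lambda$, such that any set
of diameter at most $12W$ meeting two of them lies within distance $\rho$ of
the node. Take $\Lambda$ so large that within distance $\rho$ of each node,
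$\Gamma$ coincides with these extended arms.
\qed

We fix $\Lambda$ as in this proof. Up to translation, only finitely many
segments, and finitely many pairs of segments within distance $1$ of each
other, now occur in $\Gamma$.

\begin{lemma}\label{component}
Let $A$ be a set of at least two wires, and $Z$ a tree with a vertex on each of
them. Then $\ell(Z)\geq\mu(A)$, unless $A$ consists of the four wires of a
vertex of $H$, in which case $\ell(Z)\geq\mu(A)-g$.
\end{lemma}

\proof
Suppose that $\ell(Z)>12W$. A closed walk around $Z$ has length $2\ell(Z)$, and
can be cut into at most $\ell(Z)/(6W)+1\leq\ell(Z)/(4W)$ pieces of length at
most $12W$. Each piece meets at most four wires. Hence
$\ell(Z)\geq W\abs{A}\geq\mu(A)$.

Otherwise $Z$ meets $\Gamma$ only in the arms at one node. If the node is in a
gap, then $\ell(Z)$ is at least the length of the gap, which is at least
$\mu(A)$. If the node is a centre, then wires $1,2$ lie in a common cluster, as
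do wires $3,4$. So $\mu(A)$ is at most $w$, $W$, $w+W$ and $2w+W$ in the four
cases \eqref{near}--\eqref{gain}, and Theorem~\ref{four} applies.
\qed

For a positive integer $k$, let $S_k$ consist of the points that divide each
segment of $\Gamma$ into $k^2$ equal parts, ends included. Let $U$ be the set
of points within distance $1/k$ of $\Gamma$. Any tree can be subdivided so that
each edge is either \emph{inner}, meaning that it lies in $U$, or \emph{outer},
meaning that its relative interior misses $U$.

\begin{lemma}\label{inner}
For $k$ larger than a constant, the inner edges of any such tree $T$ whose
vertex set contains $S_k$ have total length at least $\ell(\Gamma)-O(m/k)$.
\end{lemma}

\proof
Shorten each segment $\sigma$ of $\Gamma$ by $C/k$ at both ends, obtaining
$\sigma'$. Segments with a common end leave it in different directions, taken
from a finite set. So for a suitable constant $C$ and all large $k$, the closed
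$1/k$-neighbourhoods of the $\sigma'$ are pairwise disjoint and contain no end
of a segment.

Let $\sigma=[p,q]$, let $f$ be a norming functional of $q-p$, and let
$\eta:=\norm{q-p}/k^2$. For each $a\in S_k\cap\sigma'$ define
$$\phi_a(x):=\max\bigl(0,\,1-k\dist(x,\sigma')\bigr)\cdot
\max\bigl(0,\,\eta-\abs{f(x)-f(a)}\bigr).$$
The first factor does not depend on $a$, has values in $[0,1]$, and is
$k$-Lipschitz. The values $f(a)$ are spaced $\eta$ apart. Hence any sum of
second factors over a subset of $S_k\cap\sigma'$ is a piecewise linear function
of $f(x)$, with values in $[0,\eta]$ and slopes in $\{0,\pm1\}$. The
corresponding sum of the $\phi_a$ is therefore $(1+k\eta)$-Lipschitz. Functions
from different segments have disjoint compact supports, so all subset sums of
the whole family are $(1+O(1/k))$-Lipschitz.

Every $\phi_a$ vanishes on the outer edges, and at any end $a_0$ of a segment.
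Also $\phi_a(a)=\eta$, so that $\sum_a\phi_a(a)\geq\ell(\Gamma)-O(m/k)$. Since
$\ell(\Gamma)=O(m)$, the result follows from Lemma~\ref{calibration}.
\qed

\begin{theorem}\label{formula}
For $k$ larger than a constant,
$$\smt(S_k)=\ell(\Gamma)+\mu_0-g\,\alpha(H)+O(m/k).$$
\end{theorem}

\proof
For the upper bound, let $I$ be a largest independent set of $H$. By
Lemma~\ref{forest}, the short sides of $I$ extend to a spanning tree of each
cluster, and the long sides of $I$ extend to a spanning tree on the clusters.
Filling in the gaps of all these sides makes $\Gamma$ connected, at a cost of
$\mu_0$. For each vertex of $I$, replace its three filled gaps by a tree of
length $2w+W-g$ that meets its four arms. This tree has diameter less than
$3W$, so it meets the arms in points of $\Gamma$, by the choice of $\Lambda$.
Moving these four points to the nearest terminals costs $O(1/k^2)$. We obtain a
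connected graph containing $S_k$, of the required length.

For the lower bound, let $T$ be an SMT of $S_k$, subdivided into inner and
outer edges. By Lemma~\ref{inner} it suffices to show that the outer edges have
total length at least $\mu_0-g\,\alpha(H)-O(m/k)$.

For large $k$, the $1/k$-neighbourhoods of different wires are disjoint. Delete
the inner edges of $T$, and for each wire identify all vertices in its
neighbourhood to a single vertex. The resulting graph is connected. Take a
minimal subtree that contains all these wire vertices, and cut it apart at each
of them. We obtain edge-disjoint subtrees $Z_1,\dots,Z_r$ of $T$, made of outer
edges, where the leaves of $Z_j$ lie near the wires of a set $A_j$ with
$\abs{A_j}\geq 2$. As they come from a tree, the sets $A_j$ connect all wires,
any two of them share at most one wire, and $\sum_j(\abs{A_j}-1)$ is one less
than the number of wires. They also connect all clusters, so
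$\sum_j(\kappa(A_j)-1)$ is at least the number of clusters minus one. It
follows that
$$\sum_j\mu(A_j)\geq\mu_0\qquad\text{and}\qquad\sum_j\abs{A_j}\leq 2m.$$

Join each leaf of $Z_j$ to its wire by a segment of length at most $1/k$, and
apply Lemma~\ref{component}. Adjacent vertices of $H$ have two wires in common,
so the exceptional sets $A_j$ belong to distinct, pairwise non-adjacent
vertices. There are thus at most $\alpha(H)$ of them, and
$$\sum_j\ell(Z_j)\geq\mu_0-g\,\alpha(H)-2m/k.$$
\qed

\section{Hardness results}\label{hardness}
A \emph{$(1+\epsilon)$-approximation} to $\smt(S)$ is a rational number between
$\smt(S)$ and $(1+\epsilon)\smt(S)$. The constants in Theorem~\ref{formula} are
real numbers, and we have not assumed that the norm is computable. However, they
are themselves given by small instances of Steiner's problem.

\begin{lemma}\label{estimate}
Let $G$ be a connected graph with $N$ vertices and degrees at most $3$, and let
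$k$ be an integer larger than a constant. Then $\alpha(G)$ can be computed with
an additive error of $O(N^{d/(d-1)}/k)$ in time polynomial in $N$ and $k$,
given $(1+1/k)$-approximations to $\smt(S)$ for sets $S\subset\Z^d$ whose sizes
and coordinates are bounded by a polynomial in $N$ and $k$.
\end{lemma}

\proof
All sets used below have rational coordinates with a common denominator
$O(k^2)$, and are scaled to integer sets.

Construct $H$, $\Gamma$ and $S_k$. Since $\smt(S_k)=O(m)$, we learn this number
up to $O(m/k)$. The quantity $\ell(\Gamma)+\mu_0$ is a combination, with known
integer coefficients of size $O(m)$, of the norms of finitely many fixed
rational vectors. As $\norm{x}=\smt(\{0,x\})$, we learn it up to $O(m/k)$ as
well. The minimum defining $c(\{1,2,3,4\})$ may be taken over fixed bounded
parts of the arms, and $\smt$ is $1$-Lipschitz in each terminal. Trying
$O(k^4)$ quadruples therefore gives $g$ up to $O(1/k)$. Since $g$ is a positive
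constant, Theorem~\ref{formula} now yields $\alpha(H)$ up to $O(m/k)$. Finally,
$\alpha(H)-\alpha(G)$ is known.
\qed

\begin{theorem}\label{np}
In every Minkowski space of dimension $d\geq 2$ it is NP-hard to decide, given
a finite set $S\subset\Z^d$ and a rational $B$, whether $\smt(S)\leq B$.
Moreover, unless $\mathrm{P}=\mathrm{NP}$, no algorithm finds a
$(1+\epsilon)$-approximation to $\smt(S)$ in time polynomial in $\abs{S}$,
$1/\epsilon$ and the largest absolute value of a coordinate.
\end{theorem}

\proof
Computing $\alpha(G)$ is NP-hard. By splitting vertices and treating components
separately, it remains so for connected graphs with degrees at most $3$. Apply
Lemma~\ref{estimate} with $k$ a large constant multiple of $N^2$. The error is
then less than $1/2$, so $\alpha(G)$ is determined. This proves the second
statement. The first follows, since binary search with the decision problem
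gives the required approximations.
\qed

For an arbitrary norm this is a Turing reduction. Suppose that the norm of a
rational vector can be evaluated up to $1/k$ in time polynomial in $k$ and the
input length, as for $\ell_p^d$ with rational $p$, or for a rational polytope
as unit ball. Then the constants can be computed directly; for $g$ one also
tries all positions of at most two Steiner points on a fine grid. The single
instance $S_k$ then gives a many-one reduction. We make no claim about
membership in NP.

For the last theorem we use the following hypothesis from \cite{Dinur, MR}.

\begin{GapETH}
There are absolute constants $\delta,C>0$ such that no algorithm with running
time $2^{o(n)}$ distinguishes, among $3$-CNF formulas with $n$ variables and at
most $Cn$ clauses, the satisfiable ones from those in which every assignment
violates at least $\delta n$ clauses.
\end{GapETH}

\begin{theorem}\label{gap}
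Assume the Gap Exponential Time Hypothesis. Then in no Minkowski space of
dimension $d\geq 2$ can a $(1+\epsilon)$-approximation to $\smt(S)$ be found in
time $2^{o(1/\epsilon^{d-1})}$ times a polynomial in the input length.
\end{theorem}

\proof
The reductions of Papadimitriou and Yannakakis \cite{PY}, from MAX 3SAT to its
bounded occurrence version and on to independent set in graphs of bounded
degree, increase the size only linearly and preserve a linear gap. Splitting
vertices then brings the degrees down to $3$, again with a linear increase in
size. So the hypothesis gives a $\delta'>0$ such that $\alpha(G)$ cannot be
estimated up to $\delta'N$ in time $2^{o(N)}$ for graphs with $N$ vertices and
degrees at most $3$. We may assume that $G$ is connected and that $N$ is large,
since components can be treated separately and those of bounded size exactly.

Apply Lemma~\ref{estimate} with $k=\lceil C'N^{1/(d-1)}\rceil$, where $C'$ is
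so large that the error is at most $\delta'N$. An algorithm as in the statement
supplies each of the polynomially many approximations in time
$2^{o(k^{d-1})}N^{O(1)}=2^{o(N)}$, a contradiction.
\qed

The schemes of \cite{KNW} for $\ell_1^d$ and $\ell_2^d$ show that the exponent
in Theorem~\ref{gap} cannot be raised for all norms at once.

\end{document}
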